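# Motivational ratings without normality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the continuous-time career concerns model when an intermediary can motivate the agent only through what she tells his buyers. Hörner and Lambert (2021) find the effort-maximizing rating among stationary Gaussian ratings. We allow all ratings. Their rating remains optimal among those that induce constant effort. Without that restriction, it is strictly suboptimal for all parameter values outside a knife-edge case. The loss can be large. As career concerns vanish, Gaussian effort goes to zero. With quadratic costs, maximal effort vanishes at the same rate if the discount rate is above an explicit threshold, but stays bounded away from zero if it is below.

## 1. Introduction

We study the career concerns model of Holmström (1999) with an intermediary between the agent and his buyers. The intermediary sees the agent's record and commits to a rating system. Buyers see the current rating and pay the output they expect. The intermediary wants to maximize effort and has no money to offer. For instance, the agent is a physician and the intermediary an agency that issues report cards.

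The benchmark is Hörner and Lambert (2021), who solve this problem when the rating and the record are stationary and jointly Gaussian. Such a rating is linear in past performance and induces constant effort. To our knowledge, it has remained open whether this restriction is without loss. The difficulty is that a nonlinear rating makes effort depend on the record. Effort then moves prices, prices determine incentives, and an agent who deviates holds private beliefs about his ability. We get around this fixed-point problem by working backwards. We first choose the agent's promised utility, which determines his effort and expected pay. We then construct a lottery over prices that has this expectation and obeys Bayes' rule.

There are four results. First, the rating of Hörner and Lambert is optimal among *all* ratings that induce constant effort. Coarse, random and non-stationary ratings cannot improve on it within that class.

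Second, it is not optimal overall. For every smooth, strongly convex cost and all parameters outside one knife-edge case, we construct a stationary rating that induces strictly more effort. It makes the agent work harder after certain bad records, and keeps buyers from learning this and paying for it.

Third, we determine when the gain is of a larger order of magnitude. Let the cost be $ka^2/2$, the discount rate $r$, and the noise in the measurement of effort $\sigma$. As uncertainty about ability vanishes, the ratio of maximal to Gaussian effort stays bounded if $2r\sigma^2k^2>1$. If $2r\sigma^2k^2<1$, Gaussian effort goes to zero and maximal effort does not.

Finally, in the same limit, a patient agent can be led to choose approximately any effort whose output covers its cost, including the efficient one.

**Related literature.** The closest paper is Hörner and Lambert (2021), whose model of confidential ratings we adopt. Their theorem concerns Gaussian ratings, and our results are consistent with it. Dewatripont, Jewitt and Tirole (1999), Saeedi and Shourideh (2020) and Yildirim (2026) compare or design information structures when effort is chosen once. The source of our improvement is absent there, since it works through future effort. The second-moment argument in Theorem 1 is in the spirit of Tamura (2012).

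That current performance can matter through the effort expected later is a known idea. Hansen (2010) uses it to study feedback to a worker with career concerns. That concealing a record can sustain cooperation is also known in discrete time; see Ekmekci (2011), Bhaskar and Thomas (2019) and Vong (2025). With public Brownian signals and no uncertainty about types, Faingold and Sannikov (2011) show that intertemporal incentives collapse. Our threshold identifies when confidential ratings restore them.

Our method uses promised utility, as in Spear and Srivastava (1987) and Sannikov (2008). Treating disclosure as a contract, subject to both promise keeping and Bayes' rule, follows Zhao, Mezzetti, Renou and Tomala (2020) and Ball (2023). Proposition 1 adapts first-order and verification arguments from Williams (2011), DeMarzo and Sannikov (2017) and Cisternas (2018).

## 2. The problem

Time is continuous. The agent privately chooses effort $A_t\in[0,\bar a]$, and his expected output is $\theta_t+A_t$. Nobody observes his ability $\theta_t$. The agent and the intermediary observe a signal $S_t\in\mathbb R^n$, where
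$$d\theta_t=-\theta_t\,dt+\gamma\,dB^0_t,\qquad dS_t=(\alpha A_t+\beta\theta_t)\,dt+dB_t .$$
Here $B^0$ and $B$ are independent standard Brownian motions, and $\gamma>0$. The first signal is scaled output, so $\alpha_1=\beta_1>0$. We write
$$\sigma=\frac1{|\alpha|},\quad \kappa=\sqrt{1+\gamma^2|\beta|^2},\quad \Sigma=\frac{\kappa-1}{|\beta|^2},\quad s=\frac{\Sigma|\beta|}{\sqrt2},\quad \chi=\Sigma\,\alpha\cdot\beta .$$

The *record* $\mathcal F_t$ consists of an initial record $\mathcal F_0$ and the signals up to date $t$. Learning is in steady state: given $\mathcal F_0$, ability is $N(\nu_0,\Sigma)$, where $\nu_0$ is $N(0,s^2)$. Subject to this, $\mathcal F_0$ may contain past data and lotteries chosen by the intermediary. A strategy is a progressively measurable effort process.

At each date there is a unit mass of short-lived buyers. Each sees only the date and a message, drawn independently from a distribution that depends on the record. Each pays expected output given his message. We may take the message to be the price $\pi_t$ itself. The agent receives the average price $P_t=\mathbb E[\pi_t\mid\mathcal F_t]$, and his payoff is
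$$\mathbb E\int_0^\infty e^{-rt}\big(P_t-c(A_t)\big)\,dt .$$
We assume $r>0$, $c\in C^2$, $c(0)=c'(0)=0$, and $c''>0$ on $[0,\bar a]$.

An *outcome* is a pair $(A,\pi)$ such that $A$ is optimal given the payment rule $P$, and $\mathbb E[\theta_t+A_t\mid\pi_t]=\pi_t$ for all $t$. The intermediary's value is
$$a^*=\sup_{\text{outcomes}}\ \limsup_{T\to\infty}\frac1T\int_0^T\mathbb E A_t\,dt .$$

We make two remarks on the model. First, ratings are confidential, in that buyers do not see past messages. A message may reproduce past messages, so our upper bounds also apply to public ratings. Second, because effort is bounded, no deviation can be detected with certainty in finite time.

## 3. Optimal ratings

We first restate the problem in terms of beliefs and promised utility. We then construct the improvement and study its size.

### 3.1 A recursive formulation

Let $\nu_t=\mathbb E[\theta_t\mid\mathcal F_t]$. The innovation $dZ_t=dS_t-(\alpha A_t+\beta\nu_t)\,dt$ is a Brownian motion, and $d\nu_t=-\nu_t\,dt+\Sigma\beta\cdot dZ_t$. Thus $\nu_t$ is $N(0,s^2)$, and Bayes' rule reads
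$$\mathbb E[\nu_t+A_t-\pi_t\mid\pi_t]=0. \tag{1}$$

Write $\mathbb E_t$ for expectation given $\mathcal F_t$. Promised utility $W_t=\mathbb E_t\int_t^\infty e^{-r(u-t)}(P_u-c(A_u))\,du$ satisfies
$$dW_t=\big(rW_t-P_t+c(A_t)\big)\,dt+b_t\cdot dZ_t \tag{2}$$
for some process $b$. Define
$$R_t=\mathbb E_t\int_t^\infty e^{-(r+\kappa)(u-t)}\beta\cdot b_u\,du,\qquad I_t=\alpha\cdot b_t-\chi R_t,$$
and define $Q$ by
$$dR_t=\big((r+\kappa)R_t-\beta\cdot b_t\big)\,dt+Q_t\cdot dZ_t. \tag{3}$$
The *incentive* $I_t$ is the marginal return to effort. Its second term is the ratchet effect: effort changes the intermediary's belief, and hence the standard against which later signals are judged.

**Proposition 1.** *Suppose that $(A,\pi)$ satisfies (1).*

1. *If $A$ is optimal, then $A_t$ maximizes $aI_t-c(a)$ over $[0,\bar a]$, almost everywhere.*
2. *Conversely, $A$ is optimal if it has this property, $b$ is bounded, and $4|\alpha|\,|\chi|\,|Q_t|\le\kappa\min c''$ throughout.*

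The processes $b$, $Q$ and $I$ are linear in the net flow $F=P-c(A)$. We write $I[F]$ to show this dependence.

When $\mathcal F_0$ contains the innovations on $(-\infty,0]$, call $F$ *linear* if $F_t=\int_{-\infty}^t\hat F(t-v)\cdot dZ_v$ for a bounded integrable kernel $\hat F$. The belief is linear, with $\hat\nu(u)=\Sigma e^{-u}\beta$. Let $J$ be the linear process with
$$\hat J(u)=e^{-ru}g,\qquad g=\alpha-\frac{\chi}{r+\kappa}\beta .$$
We have $g\neq0$, since $|\chi||\beta|\le(\kappa-1)|\alpha|$. For a linear flow, $b=\int_0^\infty e^{-ru}\hat F(u)\,du$ is constant. Hence $Q=0$ and
$$I[F]=g\cdot b=\operatorname{Cov}(F_t,J_t). \tag{4}$$

We have $\operatorname{Cov}(\nu_t,J_t)=\chi/(r+\kappa)$ and $\operatorname{sd}(J_t)=|g|/\sqrt{2r}$. Set
$$Y_t=\frac12\Big(\nu_t+\frac{s}{\operatorname{sd}(J_t)}J_t\Big),\qquad \mu_G=\operatorname{Cov}(Y_t,J_t)=\frac12\Big(\frac{\chi}{r+\kappa}+\frac{s|g|}{\sqrt{2r}}\Big). \tag{5}$$
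Since $\alpha_1=\beta_1$, the kernels $\hat\nu$ and $\hat J$ are linearly independent on every interval unless $r=1$ and $\alpha=\beta$. In that case $Y=\nu$. In all cases $\mu_G>0$.

We assume that the cap on effort does not bind, $\mu_G<c'(\bar a)$, and define $a_G$ by $c'(a_G)=\mu_G$. The price $a_G+Y_t$ is the optimal confidential rating of Hörner and Lambert, written in terms of innovations.

**Theorem 1.** *The rating $\pi_t=a_G+Y_t$ induces effort $a_G$. No rating system induces a higher constant effort.*

*Proof.* The variable $N_t=\nu_t-Y_t$ is uncorrelated with $Y_t$, hence independent of it. This gives (1). Optimality of $a_G$ follows from (4) and Proposition 1.

Now take any outcome with constant effort $a>0$, and let $J^0_t=\int_0^te^{-r(t-v)}g\cdot dZ_v$. The second moments of $W_t$ and $R_t$ are bounded (Section A.2). Taking expectations in (3) and then applying Itô's formula to $WJ^0$ gives
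$$\int_0^T\mathbb EI_t\,dt=\int_0^T\mathbb E[g\cdot b_t]\,dt+O(1)=\int_0^T\mathbb E[(\pi_t-a)J^0_t]\,dt+O(1).$$
By (1), $\mathbb E(\pi_t-a-\nu_t/2)^2=s^2/4$. The Cauchy–Schwarz inequality therefore yields
$$\mathbb E[(\pi_t-a)J^0_t]\le\tfrac12\mathbb E[\nu_tJ^0_t]+\tfrac s2\operatorname{sd}(J^0_t)\longrightarrow\mu_G .$$
Since $c'(a)\le I_t$ by Proposition 1, we obtain $a\le a_G$. ∎

### 3.2 A better rating

Assume that $r\ne1$ or $\alpha\neq\beta$. We add two ingredients to the Gaussian rating.

The first is a *demerit* $\xi_t$. This is a linear process that is negatively correlated with $J_t$ and independent of $Y_t$. The agent will be asked to work harder when his demerit is high. To keep effort bounded, we use the truncation $f_L(x)=\max(-L,\min(x,L))$, with $L\in(0,\infty]$.

The second is a *bonus* that makes him willing to do so. Let
$$C=\Sigma\sigma^2(\alpha\cdot\beta)^2\in[0,\kappa-1],\qquad \omega=r+\kappa-C\ge r+1,\qquad \tilde Z=\sigma^2\alpha\cdot Z.$$
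Given a scalar function $\ell$, the bonus $X^L$ is defined by
$$U^L_t=\mathbb E_t\int_t^\infty e^{-\omega(u-t)}f_L(\xi_u)\,du,\qquad \zeta^L_t=f_L(\xi_t)+CU^L_t,\qquad X^L_t=\int_{t-2}^{t-1}\ell(t-v)\,\zeta^L_v\,d\tilde Z_v .$$

**Lemma 1.** *There are smooth functions $\hat\xi$ and $\ell$, supported in $(1,2)$, such that:*

1. *$\operatorname{Cov}(\xi_t,Y_t)=0$ and $\operatorname{Cov}(\xi_t,J_t)=-1$;*
2. *for finite $L$, $I[X^L]=f_L(\xi)$, and the processes $b$ and $Q$ associated with $X^L$ are bounded;*
3. *$\mathbb E[X^\infty_t\mid\nu_t,J_t]=0$, and $\|X^L_t-X^\infty_t\|_p\to0$ as $L\to\infty$, for every finite $p$.*

Roughly, the new price is $\mathbb EA_t+Y_t+\varepsilon X^L_t$. Parts 1 and 3 imply that it satisfies Bayes' rule to first order in $\varepsilon$, up to an error that is small when $L$ is large.

### 3.3 Construction of prices and improvement

Equilibrium requires Bayes' rule to hold exactly. The next proposition shows that the error can be removed at a cost proportional to its size.

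**Proposition 2.** *There are constants $p\in[2,\infty)$, $\lambda\in(0,1)$ and $K<\infty$ with the following property. Fix $\eta>0$, and set $q'=K\eta\varepsilon$ and $q=(1+1/\lambda)q'$. Let $D_\varepsilon$ and $H_\varepsilon$ be functions of the innovations up to date $-1$ such that:*

*(a) $D_\varepsilon$ has mean zero and is a function of $\xi_0$, bounded and Lipschitz uniformly in $\varepsilon$;*

*(b) $\sup_\varepsilon\mathbb E\exp(\delta H_\varepsilon^2)<\infty$ for some $\delta>0$;*

*(c) $\limsup_{\varepsilon\to0}\big(\|D_\varepsilon-\xi_0/c''(a_G)\|_p+\|H_\varepsilon-X^\infty_0\|_p\big)<\eta$.*

*Then, for all small $\varepsilon>0$, there is a random variable $\tilde x$, drawn conditionally on $\mathcal F_0$, such that*
$$\mathbb E[\nu_0+\varepsilon D_\varepsilon-\tilde x\mid\tilde x]=0,\qquad \mathbb E[\tilde x\mid\mathcal F_0]=(1-q)(Y_0+\varepsilon H_\varepsilon)+q'\lambda\nu_0+\text{constant}.$$

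The proof mixes three rules. Most of the time, the intermediary announces $Y_0+\varepsilon H_\varepsilon$. Occasionally she announces an understated version of her belief. This makes every high message too low and every low message too high. She then adds just enough uninformative messages to make each one exactly right.

**Theorem 2.** *Suppose that $r\ne1$ or $\alpha\ne\beta$. There are stationary outcomes, with effort uniformly as close to $a_G$ as desired, in which $\mathbb EA_t>a_G$. In particular, $a^*>a_G$. If $c'(a_G)<1$, these outcomes also yield a strictly higher expected surplus $\mathbb E[A_t-c(A_t)]$.*

To see why, recall that incentives come from the net flow $P-c(A)$. The Gaussian rating makes the best use of the first term and no use of the second. After a high demerit, the agent faces a steeper bonus and a correspondingly higher standard. He works more and, to first order, earns no more. He therefore works to avoid demerits. This gain is of order $\varepsilon$, and the cost of restoring Bayes' rule can be made an arbitrarily small multiple of $\varepsilon$.

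### 3.4 The size of the gain

We now let $\gamma\to0$, holding the other parameters fixed. By (5), $a_G$ is then of exact order $\gamma^2$.

**Theorem 3.**

1. *If $2r\sigma^2c''(0)^2<1$, then $\liminf_{\gamma\to0}a^*>0$. Stationary outcomes suffice.*
2. *If $c'(a)\ge ka$ on $[0,\bar a]$ for some $k>0$ with $2r\sigma^2k^2>1$, then $\limsup_{\gamma\to0}a^*/a_G<\infty$.*

When marginal cost is convex, we may take $k=c''(0)$, so the threshold is exact.

With little uncertainty about ability, prices can vary much only if effort does. Variation in prices, in turn, is what motivates effort. At best, a unit of price variation produces $1/(\sigma k\sqrt{2r})$ units of effort, both measured in root mean square. Effort can sustain itself when this number exceeds one.

The construction keeps an account of promised utility. When the account reaches a boundary, the agent rests for a while. Buyers cannot tell, because the same prices are also announced while he works.

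For a patient agent, we obtain the limit value. Let $a^\dagger=\max\{a\le\bar a:c(a)\le a\}$.

**Theorem 4.** *For every $r$, $\limsup_{\gamma\to0}a^*\le a^\dagger$. Conversely, let $a\in(0,a^\dagger)$ and $\varepsilon>0$. There is $r_0>0$ such that, for each $r<r_0$ and all sufficiently small $\gamma$, some stationary outcome satisfies $\mathbb E|A_t-a|\le\varepsilon$.*

***Example 1.*** Let output be the only signal, with $\alpha=\beta=1$, and let $c(a)=a^2/2$ and $\bar a\geq 2$. Efficient effort is $1$, and
$$a_G=\frac{\kappa-1}{r+\kappa}\cdot\frac{(1+\sqrt r)^2}{4\sqrt r}.$$
The Gaussian rating is strictly suboptimal for every $r\ne1$. As $\gamma\to0$, it loses a bounded factor if $r>1/2$ and an unbounded factor if $r<1/2$. If we then let $r\to0$, maximal effort tends to $2$ and efficient effort can be approximated.

## 4. Final discussion

The benchmark ratings are now easy to compare. Full disclosure with constant effort rewards the agent only for appearing able. The Gaussian rating blends the belief with the statistic $J$, and by Theorem 1 this exhausts what prices can do at constant effort. Our ratings also use future effort, both as a penalty and as something to inform buyers about.

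Some questions remain. We do not characterize a maximizer at fixed parameters. Theorem 2 leaves out the case $r=1$, $\alpha=\beta$, where the best Gaussian rating is the belief itself. Theorem 3 leaves out the threshold. Finally, our constructions use confidentiality, and we do not know whether normality is costly when buyers see all past ratings.

## Appendix A. Proofs

### A.1 Mathematical preliminaries

We use the following standard facts; see Liptser and Shiryaev (2001), Karatzas and Shreve (1991) and Nualart (2006).

**(F1)** Under any strategy, the belief follows the Kalman–Bucy filter of Section 3.1. Every square-integrable martingale of the record is its initial value plus a stochastic integral against $Z$. Laws of the record under different strategies are related by Girsanov's theorem.

**(F2)** If a probability with expectation $\mathbb E'$ has relative entropy $\mathcal H$ with respect to the original one, then $\mathbb E'V\le\mathcal H+\log\mathbb Ee^V$. The same holds conditionally.

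**(F3)** If $f$ is Lipschitz and $\xi$ is linear, the martingale $t\mapsto\mathbb E_tf(\xi_u)$ has integrand $\mathbb E_t[f'(\xi_u)]\,\hat\xi(u-t)$ (the Clark–Ocone formula).

**(F4)** Consider a diffusion on $[u_0,u_1]$ with smooth drift $\mu$ and smooth volatility $\varsigma>0$, started at $u_*$. Let $\Psi'=\exp(-\int2\mu/\varsigma^2)$ and $\Psi(u_0)=0$. The diffusion exits at $u_1$ with probability $p_{\rm top}=\Psi(u_*)/\Psi(u_1)$. Its expected time in $[u_0,u_*]$ before exit is $(1-p_{\rm top})\int_{u_0}^{u_*}2\Psi/(\Psi'\varsigma^2)$.

### A.2 Proposition 1

By (1) and Jensen's inequality, for every real $z$,
$$\mathbb Ee^{zP_t}\le\exp\big(z^2s^2/2+z^+\bar a\big). \tag{6}$$
So every exponential moment of $W_t$ is bounded in $t$. By (F1), (2) holds with $\sup_t\mathbb E\int_t^{t+1}|b_u|^2du<\infty$. Hence $\sup_t\mathbb ER_t^2<\infty$, and (3) holds.

Consider a deviation to $A+d$, with expectation $\mathbb E'$. Let $\Delta$ be the agent's belief minus $\nu$. Subtracting the two filters gives
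$$\dot\Delta_t=-\kappa\Delta_t-\chi d_t,\qquad\Delta_0=0 .$$
Under the deviation, $Z$ has drift $\alpha d+\beta\Delta$. Its norm is at most $2|\alpha|\bar a$, because $|\chi||\beta|\le\kappa|\alpha|$. Relative entropy therefore accumulates at rate at most $2|\alpha|^2\bar a^2$.

By (F2), $\mathbb E'|P_t|$ and $\mathbb E'|W_t|$ are $O(1+t)$. The Girsanov density is square integrable on finite horizons, so the integral of $b$ against the new innovation is a martingale under the deviation. By (2), the gain from deviating is
$$\mathcal G(d)=\lim_{T\to\infty}\mathbb E'\int_0^Te^{-rt}\big[c(A)-c(A+d)+b\cdot(\alpha d+\beta\Delta)\big]dt .$$

*Part 1.* Let $d$ be feasible and vanish after some date, and consider $\varepsilon d$. The squared drift of $Z$ has integral $O(\varepsilon^2)$ over $[0,\infty)$, uniformly across paths. The density thus tends to $1$ in $L^2$. Since $\int_0^\infty e^{-rt}|b_t|\,dt\in L^2$,
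$$\lim_{\varepsilon\downarrow0}\frac{\mathcal G(\varepsilon d)}\varepsilon=\mathbb E\int_0^\infty e^{-rt}\big[-c'(A)d+b\cdot(\alpha d+\beta\Delta)\big]dt=\mathbb E\int_0^\infty e^{-rt}\big(I_t-c'(A_t)\big)d_t\,dt .$$
The last step uses $\Delta_t=-\chi\int_0^te^{-\kappa(t-u)}d_u\,du$ and Fubini's theorem. The limit is nonpositive for every such $d$, which proves the claim.

*Part 2.* Under the deviation, the drift of $e^{-rt}R_t\Delta_t$ is
$$e^{-rt}\big[-\Delta\,\beta\cdot b-\chi Rd+\Delta\,Q\cdot(\alpha d+\beta\Delta)\big].$$
Since $R\Delta$ is bounded and starts at zero,
$$\mathcal G(d)=\mathbb E'\int_0^\infty e^{-rt}\big[c(A)-c(A+d)+Id+\Delta\,Q\cdot(\alpha d+\beta\Delta)\big]dt .$$
The first three terms sum to at most $-d^2\min c''/2$. Let $\|d\|^2=\mathbb E'\int_0^\infty e^{-rt}d_t^2\,dt$. Young's convolution inequality gives $\|\Delta\|\le|\chi|\,\|d\|/\kappa$. Therefore
$$\mathcal G(d)\le\Big(-\tfrac12\min c''+\frac{2|\alpha|}{\kappa}\sup|\chi Q|\Big)\|d\|^2\le0 .\qquad∎$$

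### A.3 Lemma 1

Let
$$\psi(u)=\Sigma\beta\Big(e^{-u}+C\,\frac{e^{-u}-e^{-\omega u}}{\omega-1}\Big).$$
Since $\operatorname{Cov}(\xi_{t+v},\nu_t)=\int_v^\infty\hat\xi(u)\cdot\hat\nu(u-v)\,du$, we have $\operatorname{Cov}(\zeta^\infty_t,\nu_t)=\int\hat\xi\cdot\psi$.

The kernels $\hat Y$ and $\hat J$ are linearly independent on $(1,2)$. If $\chi\ne0$, then $C>0$. As $\omega>\max(1,r)$, the three functions $\hat Y,\hat J,\psi$ are then linearly independent. In either case we can choose $\hat\xi$ so that part 1 holds and
$$\chi\operatorname{Cov}(\zeta^\infty_t,\nu_t)=0. \tag{7}$$
Since $r$ differs from both $1+r$ and $2r$, we can choose $\ell$ with
$$\int\ell(u)e^{-ru}du=1,\qquad\int\ell(u)e^{-(1+r)u}du=\int\ell(u)e^{-2ru}du=0. \tag{8}$$

*Part 2.* By (8), the flow $X^L$ has $b_t=\sigma^2\zeta^L_t\alpha$, which is bounded. The drift of $U^L$ is $\omega U^L-f_L(\xi)=(r+\kappa)U^L-\zeta^L$. Hence $R=\sigma^2(\alpha\cdot\beta)U^L$, and $I=\zeta^L-CU^L=f_L(\xi)$. By (F3), the martingale integrand of $U^L$ is bounded by $\int|\hat\xi|$. So $Q$ is bounded.

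*Part 3.* Let $F=z\nu+z'J$, with $z,z'$ real. Tilting the probability by $e^{F_0}$ gives $Z$ the drift $\hat F(u)$ at date $-u$. Thus
$$\frac{\mathbb E[X^\infty_0e^{F_0}]}{\mathbb Ee^{F_0}}=\sigma^2\int\ell(u)\big[z\chi e^{-u}+z'(\alpha\cdot g)e^{-ru}\big]\big[ze^{-u}\operatorname{Cov}(\zeta^\infty_0,\nu_0)+z'e^{-ru}\operatorname{Cov}(\zeta^\infty_0,J_0)\big]du .$$
The term in $z^2$ vanishes by (7), and the others by (8). Uniqueness of Laplace transforms gives $\mathbb E[X_0^\infty\mid\nu_0,J_0]=0$.

Finally, $\|\zeta^L_t-\zeta^\infty_t\|_p\le(1+C/\omega)\|f_L(\xi_0)-\xi_0\|_p\to0$. The Burkholder–Davis–Gundy inequality then gives the convergence of $X^L_t$. ∎

### A.4 Proposition 2

We drop the date and write $V=\nu+\varepsilon D_\varepsilon$. The *imbalance* of a rule $\tilde x$ is the signed measure $\mathbb E[(V-\tilde x)\mathbf 1\{\tilde x\in\cdot\}]$. It is linear in mixtures of rules, and we need it to be zero. We have $\operatorname{Var}Y<s^2$. Fix $\bar v$ and $\lambda\in(0,1)$ with
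$$\operatorname{Var}Y<\bar v<\lambda^2s^2 .$$

**Step 1: the main rule, $\tilde x=Y+\varepsilon H_\varepsilon$.** Write $Y=Y'+Y''$ and $N=N'+N''$, where double primes denote the contribution of the innovations in $[-1,0]$. Let $\tau^2=\operatorname{Var}Y''>0$, let $\varphi$ be the density of $Y''$, and let $\tilde\varphi(u)=\mathbb E[N''\mid Y''=u]\,\varphi(u)$. For $D,H$ determined by date $-1$, set
$$\Phi(x;t)=\mathbb E\big[(N'+t(D-H))\,\varphi(x-Y'-tH)+\tilde\varphi(x-Y'-tH)\big].$$
Conditioning on the innovations up to $-1$ shows that, for every smooth compactly supported $h$,
$$\int h(x)\Phi(x;t)\,dx=\mathbb E\big[(N+t(D-H))\,h(Y+tH)\big]. \tag{9}$$
So the imbalance of the main rule has density $\Phi_\varepsilon=\Phi(\cdot;\varepsilon)$, evaluated at $(D_\varepsilon,H_\varepsilon)$.

Since $N$ is independent of $Y$, we have $\Phi(\cdot;0)=0$. The derivative of (9) at $t=0$ is $\mathbb E[(D-H)h(Y)+NHh'(Y)]$. It is linear in $(D,H)$ and, by Lemma 1, vanishes at $(\xi/c''(a_G),X^\infty)$. Let $\bar D$ and $\bar H$ be the two differences in (c). It follows that
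$$\partial_t\Phi(x;0)=\mathbb E\big[(\bar D-\bar H)\varphi(x-Y')-\bar H\,(N'\varphi'+\tilde\varphi')(x-Y')\big]. \tag{10}$$

Choose $\tau_1>\tau$ and $p'\in(1,2]$ with $p'\operatorname{Var}Y'<\bar v-\tau_1^2$. Let $p$ be conjugate to $p'$. Each derivative of $\varphi$ or $\tilde\varphi$, evaluated at $x-u$, is bounded by a constant times
$$e^{-(x-u)^2/2\tau_1^2}\le e^{-x^2/2\bar v}\,\mathcal M(u),\qquad \mathcal M(u)=e^{u^2/2(\bar v-\tau_1^2)} .$$
We have $\|(1+|N'|)\mathcal M(Y')\|_{p'}<\infty$. By Hölder's inequality and (c), both (10) and its $x$-derivative are bounded by a constant times $\eta e^{-x^2/2\bar v}$. This constant depends only on the primitives.

By (b), $\|\mathcal M(Y'+tH_\varepsilon)\|_{p'}$ is bounded for $0\le t\le\varepsilon$ and small $\varepsilon$. All moments of $D_\varepsilon$ and $H_\varepsilon$ are bounded too. Hence $\partial_t^2\Phi$ and $\partial_x\partial_t^2\Phi$ are $O(e^{-x^2/2\bar v})$, uniformly in $t$ and $\varepsilon$. Taylor's formula now gives, for all small $\varepsilon$,
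$$|\Phi_\varepsilon(x)|+|\Phi_\varepsilon'(x)|\le K_0\,\eta\varepsilon\,e^{-x^2/2\bar v}, \tag{11}$$
where $K_0$ depends only on the primitives.

**Step 2: the understated rule, $\tilde x=\lambda\nu+z$ with $|z|\le1$.** Let $\rho_z$ be the $N(z,\lambda^2s^2)$ density, and let $\phi(u)=\mathbb E[D_\varepsilon\mid\nu=u]$. By (a) and the joint normality of $(\xi,\nu)$, the function $\phi$ is bounded and Lipschitz uniformly in $\varepsilon$.

Give weight $1-q$ to the main rule and $q'$ to this one. Their combined imbalance has density $q'\rho_z\Gamma_z$, where
$$\Gamma_z(x)=\Big(\frac1\lambda-1\Big)x-\frac z\lambda+\varepsilon\phi\Big(\frac{x-z}\lambda\Big)+\frac{(1-q)\Phi_\varepsilon(x)}{q'\rho_z(x)} .$$
By (11) and $\bar v<\lambda^2s^2$, the ratio $\Phi_\varepsilon/\rho_z$ and its derivative are bounded by $K_1\eta\varepsilon$, uniformly in $x$ and $z$. Again $K_1$ depends only on the primitives.

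Set $K=4K_1/(1-\lambda)$. For small $\varepsilon$, the sum of the last two terms of $\Gamma_z$ then has supremum norm and Lipschitz constant at most $(1-\lambda)/2$. So $\Gamma_{-1}(0)>0>\Gamma_1(0)$, and by continuity we can choose $z$ with $\Gamma_z(0)=0$. For this $z$,
$$0<\Gamma_z(x)/x\le1/\lambda\qquad\text{for all }x\ne0 .$$

**Step 3: the uninformative rule.** With the remaining probability $q-q'=q'/\lambda$, draw $\tilde x$ independently of the record. Use the density $\lambda\rho_z(x)\Gamma_z(x)/x$, which has mass at most one, and put any remaining mass at $0$. Since $\mathbb EV=0$, this rule contributes imbalance $-q'\rho_z\Gamma_z$. The total imbalance is zero, and the conditional mean of $\tilde x$ is as stated. ∎

### A.5 Theorem 2

Let $m=c'(a_G)/c''(a_G)>0$. With $q$ and $q'$ as in Proposition 2, define
$$\mu_\varepsilon=(1-q)\mu_G+q'\lambda\frac{\chi}{r+\kappa}+\varepsilon m .$$
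Both $q$ and $q'$ are fixed multiples of $\eta\varepsilon$. Choose $\eta$ so small that $\mu_\varepsilon\ge\mu_G+\varepsilon m/2$.

For finite $L$ and small $\varepsilon$, define effort by
$$c'(A_t)=\mu_\varepsilon+\varepsilon f_L(\xi_t).$$
Effort depends only on innovations at least one unit of time old. Hence $A$, $\nu$ and $Z$ can be computed from the record one unit interval at a time. Set
$$D_\varepsilon=\frac{A_0-\mathbb EA_0}{\varepsilon},\qquad(1-q)H_\varepsilon=X^L_0+\frac{c(A_0)-\mathbb Ec(A_0)}{\varepsilon}-m\xi_0 .$$

Condition (a) of Proposition 2 is immediate. Condition (b) holds because $X^L_0$ has a bounded integrand, the middle term is bounded, and $\xi_0$ is Gaussian. As $\varepsilon\to0$, we have in $L^p$
$$D_\varepsilon\to\frac{f_L(\xi_0)}{c''(a_G)},\qquad H_\varepsilon\to X^L_0+m\big(f_L(\xi_0)-\xi_0\big).$$
By Lemma 1, condition (c) holds when $L$ is large. Fix such an $L$.

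Let $\pi_0=\mathbb EA_0+\tilde x$, and use the same rule, shifted in time, at every date. Then (1) holds, and
$$P_t-c(A_t)=\text{constant}+(1-q)Y_t+q'\lambda\nu_t-\varepsilon m\xi_t+\varepsilon X^L_t .$$
By (4) and Lemma 1, $I_t=\mu_\varepsilon+\varepsilon f_L(\xi_t)=c'(A_t)$. Moreover, $b$ is bounded and $\sup|Q|=O(\varepsilon)$. By Proposition 1, $(A,\pi)$ is an outcome for small $\varepsilon$.

We have $A_t=a_G+O(\varepsilon)$ uniformly. Since $\mathbb Ef_L(\xi_t)=0$,
$$\mathbb EA_t\ge a_G+\frac{\varepsilon m}{2c''(a_G)}+o(\varepsilon).$$
The change in expected surplus is $(1-c'(a_G))(\mathbb EA_t-a_G)+O(\varepsilon^2)$. ∎

### A.6 Accounts

An *account* consists of:

- numbers $0<w_0<w_*<w_1$;
- smooth functions $y$ (net pay) and $i$ (target incentive) on $[w_0,w_1]$, with $0<i<c'(\bar a)$;
- prices $x_0\in(0,rw_0)$ and $x_1>rw_1$, and a price function $\bar x(w)$ taking finitely many values.

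Target effort is $a(w)=(c')^{-1}(i(w))$. We require $y+c(a)-x_0$ and $\bar x-y-c(a)$ to be bounded below by a positive constant.

A cycle starts at $w_*$ in a *work phase*, during which
$$dw_t=\big(rw_t-y(w_t)\big)\,dt+i(w_t)\,d\tilde Z_t .$$
The price is the lottery between $x_0$ and $\bar x(w_t)$ with mean $y(w_t)+c(A_t)$.

When $w$ hits $w_j$, $j\in\{0,1\}$, a *rest phase* begins. Effort is zero, the price is $x_j$, and $dw_t=(rw_t-x_j)\,dt$. The phase lasts until $w$ returns to $w_*$.

Cycles have finite mean length, so the account has a stationary version. Call the account *solvent* if, in this version and at target effort,
$$\mathbb E[(A-x)\mathbf 1\{\pi=x\}]>0$$
for every price $x$ that has positive probability. The sign can be computed over one cycle. Solvency does not involve $\gamma$. Let $\Lambda=\mathbb E[A/\pi]-1$, also at target effort.

**Lemma 2.** *Fix a solvent account. For all small $\gamma$, there is a stationary outcome in which an initial lottery either runs the account or prescribes zero effort forever. As $\gamma\to0$, the probability of running the account tends to $1/(1+\Lambda)$, and effort in it tends uniformly to its target.*

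*Proof.* Run the stationary account from date $-\infty$, define $\nu_0$ from the past innovations, and include both in $\mathcal F_0$. The process $w$ is bounded and satisfies (2), so $W=w$. Thus $b=\sigma^2i(w)\alpha$ at work and $b=0$ at rest.

Let $U_t\ge0$ be the expected value of the future flow $\alpha\cdot b$, discounted at rate $r+\kappa$. Then $R=\sigma^2(\alpha\cdot\beta)U$ and $I=\alpha\cdot b-CU$, with $C$ as in Section 3.2.

At rest, $I\le0$, so zero effort satisfies the first-order condition, and $U$ has no martingale part. At work, $U_t=u(w_t)$, where
$$(r+\kappa)u=i+(rw-y)u'+\tfrac12\sigma^2i^2u'' .$$
The function $u$ is bounded uniformly in $\gamma\le1$. So is $u'$, by the mean value theorem and Gronwall's inequality. Hence $Q$ is bounded uniformly in $\gamma\le 1$.

Define effort at work by $c'(A)=i(w)-Cu(w)$. As $\gamma\to0$, we have $C\to0$ and $\chi\to0$. So effort tends uniformly to its target, the price lotteries are well defined, and the bound on $Q$ in Proposition 1 holds. Within each phase, $(w,\nu)$ solves an equation driven by $S$ with locally Lipschitz coefficients. It is therefore a function of the record.

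It remains to obtain (1). For each price $x$ in use, let
$$\Lambda_x=\mathbb E[(\nu+A-x)\mathbf 1\{\pi=x\}]/x .$$
Since $\mathbb E|\nu|\le s\to0$, solvency gives $\Lambda_x>0$ for small $\gamma$. Also $\Lambda_\gamma=\sum_x\Lambda_x\to\Lambda$.

Add an independent lottery to $\mathcal F_0$. With probability $1/(1+\Lambda_\gamma)$, the account is run. Otherwise, price $x$ is drawn with probability $\Lambda_x/\Lambda_\gamma$ regardless of the signals, and effort is zero. In the second event, expected output is zero. The two events thus contribute $\pm x\Lambda_x/(1+\Lambda_\gamma)$ to the imbalance at $x$. So (1) holds, and Proposition 1 applies. ∎

### A.7 Theorem 3

**Part 1.** By Lemma 2, it suffices to find a solvent account. Choose $k>c''(0)$ with $\vartheta=1/(2r\sigma^2k^2)>1$, and define $\eta>0$ by $(1+\eta)^3=k/c''(0)$. Let $\langle x\rangle$ be the integer power of $1+\eta$ that lies in $[(1+\eta)x,(1+\eta)^2x)$.

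For $M>3$, choose a smooth function $y_1$ on $[1,M]$ such that
$$2ru\le y_1(u)\le2rM,\qquad y_1=2rM\ \text{ on }[1,2],\qquad y_1(u)=2ru\ \text{ on }[3,M].$$
For small $\delta>0$ and $z_0\in(0,r/2]$, take
$$(w_0,w_*,w_1)=(\delta,2\delta,M\delta),\qquad y(w)=\delta y_1(w/\delta),\qquad i=ky,$$
$$\bar x(w)=\delta\langle y_1(w/\delta)\rangle,\qquad x_0=\delta z_0,\qquad x_1=\delta\langle2rM\rangle .$$
At work, $u=w/\delta$ has drift $ru-y_1$ and volatility $\sigma ky_1$. Neither depends on $\delta$ or $z_0$. A rest lasts at most $1/r$ at the top and $2/r$ at the bottom.

Apply (F4) with $\Psi'(2)=1$. We have
$$0\le(\log\Psi')'(u)=\frac{2(y_1-ru)}{\sigma^2k^2y_1^2}\le\frac\vartheta u,$$
with equality on the right on $[3,M]$. So $2^{-\vartheta}\le\Psi'\le1$ on $[1,2]$, and $\Psi'(u)\ge(u/3)^\vartheta$ on $[3,M]$. It follows that $p_{\rm top}=O(M^{-1-\vartheta})$. It also follows that, for large $M$, the expected working time in $[1,2]$ per cycle is at least a positive constant times $M^{-2}$.

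We check solvency in units of $\delta$, in the limit $\delta\to0$. In this limit, the cost $c(a)$ vanishes and effort at work is $(1+\eta)^3y_1$. This exceeds both prices in the lottery by a factor of at least $1+\eta$. The high price has probability
$$\frac{y_1-z_0}{\langle y_1\rangle-z_0}\in\Big[\frac{3}{4(1+\eta)^2},\frac1{1+\eta}\Big].$$
Every price thus earns a positive surplus at work. Only $x_0$ and $x_1$ are also used at rest.

At $x_1$, work in $[1,2]$ yields an expected surplus per cycle of at least a constant times $M\cdot M^{-2}$. Rest costs $O(M\cdot M^{-1-\vartheta})$. Both bounds are uniform in $z_0$. Since $\vartheta>1$, the balance is positive for large $M$. Fix such an $M$.

At $x_0$, the surplus from work is bounded away from zero uniformly in $z_0$, and rest costs at most $2z_0/r$. The balance is positive for small $z_0$.

These finitely many strict inequalities persist for small $\delta$, so the account is solvent.

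**Part 2.** Fix any outcome. We first bound promised utility from below. The agent can switch to zero effort at date $t$ on any $\mathcal F_t$-event. Hence $W_t\ge\mathbb E'_t\int_t^\infty e^{-r(u-t)}P_u\,du$, where $\mathbb E'$ refers to that deviation. By (F2),
$$\mathbb E'_t[-P_u/s]\le2|\alpha|^2\bar a^2(u-t)+\mathbb E_te^{-P_u/s}.$$
By (6), the last term has $L^2$ norm at most $e$. Therefore
$$\|W_t^-\|_2\le K_2s,\qquad K_2=2|\alpha|^2\bar a^2/r^2+e/r. \tag{12}$$

Write $\|F\|_T^2=T^{-1}\int_0^T\mathbb E|F_t|^2dt$. Apply Itô's formula to $W^2$, and use $W(P-rW)\le P^2/4r$ and $0\le c(A)\le c'(\bar a)A$. As $T\to\infty$,
$$\tfrac12\|b\|_T^2\le\frac{\|P\|_T^2}{4r}+c'(\bar a)K_2s\,\|A\|_T+o(1).$$
By (1), $\|P\|_T\le s+\|A\|_T$. By Jensen's inequality, $\|R\|_T\le|\beta|\,\|b\|_T/(r+\kappa)+o(1)$. Proposition 1 gives $kA\le c'(A)\le I^+$, so
$$k\|A\|_T\le\kappa|\alpha|\,\|b\|_T+o(1).$$
With $z=\limsup_T\|A\|_T$, these bounds combine to
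$$\frac{\sigma^2k^2}{2\kappa^2}z^2\le\frac{(s+z)^2}{4r}+c'(\bar a)K_2sz .$$
As $\gamma\to0$, we have $\kappa\to1$. Since $\sigma^2k^2/2>1/4r$, it follows that $z=O(s)$ uniformly over outcomes. Hence $a^*=O(s)$.

On the other hand, by (5),
$$\frac{\mu_G}s\longrightarrow\frac1{\sqrt2}\Big(\frac{\alpha\cdot\beta}{|\beta|(1+r)}+\frac{|\alpha|}{2\sqrt r}\Big).$$
This limit is positive, because $1+r\ge2\sqrt r$ and $\alpha$ is not a negative multiple of $\beta$. So $a_G$ is of exact order $s$, which is of exact order $\gamma^2$. ∎

### A.8 Theorem 4

Take expectations in (2) and average over $[0,T]$. Using $\mathbb EP_t=\mathbb EA_t$ and (12), we get
$$\frac1T\int_0^T\mathbb E[c(A_t)-A_t]\,dt\le rK_2s+o(1).$$
Jensen's inequality then gives $\limsup_{\gamma\to0}a^*\le a^\dagger$.

For the converse, let $v=a-c(a)>0$ and $\eta\in(0,v/20)$. Take the account
$$r\,(w_0,w_*,w_1)=(v-5\eta,\,v-4\eta,\,v-3\eta),\qquad i=c'(a),\qquad y=v-2\eta,$$
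$$\bar x=x_1=a-\eta,\qquad x_0=v/40 .$$

Measure time in units of $1/r$. At work, $rw$ has drift in $[-3\eta,-\eta]$ and volatility $\sqrt r\,\sigma c'(a)$. So $p_{\rm top}\to0$ as $r\to0$. By optional stopping, a work phase has mean length at least $(1-2p_{\rm top})/3$, which exceeds $1/4$ for small $r$. A rest lasts at most $4\eta/v$ at the bottom and $\eta/c(a)$ at the top. At work, the low price has probability $\eta/(x_1-x_0)\in[\eta/a,3\eta/a]$.

The expected balance per cycle at $x_0$ is therefore at least
$$\frac14\cdot\frac\eta a\cdot\frac a2-\frac v{40}\cdot\frac{4\eta}v>0 .$$
At $x_1$, it is at least $\eta/8-p_{\rm top}\,a\eta/c(a)$, which is positive for small $r$. The account is solvent.

The fraction of time at rest is $O(\eta)$, and
$$\Lambda\le\frac{\eta}{a-\eta}+\frac{3\eta}{x_0}=O(\eta),$$
with constants independent of small $r$. By Lemma 2, the resulting outcomes satisfy $\limsup_{\gamma\to0}\mathbb E|A_t-a|=O(\eta)$. Choosing $\eta$ small completes the proof. ∎
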